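\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Absence of Equilibrium Energy Currents]{Absence of Equilibrium Energy Currents\\[5pt]
in Quantum Lattice Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mean energy current vanishes in every KMS state and every ground state of a quantum spin system in any dimension, with no assumption of clustering, uniqueness, symmetry, or a spectral gap. We then bound the persistent energy current on a ring of length $L$. Per unit cross section it is $O(1/L)$ in ground states, and at positive temperature it is exponentially small once the ring is long compared with its cross section.
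\end{abstract}
\maketitle

\section{Introduction}

A theorem attributed to Bloch states that matter in equilibrium carries no net electric current \cite{bohm}. Work on superconductivity and on anomalies has renewed interest in this statement, and general proofs for lattice systems are now available \cite{tadakoma,watanabe,bachmannfraas}. They hold in any phase, because they rest on one variational step: a gauge transformation that winds once around a ring. That step uses the quantization of charge and has no counterpart for the energy \cite{ks,watanabe}. One nevertheless expects that no energy flows in equilibrium. Fourier's law presupposes this, and so does the definition of the energy magnetization in the theory of the thermal Hall effect. Locality and the KMS condition alone do not imply it, since a chiral conformal field theory carries the current $\pi T^2(c_R-c_L)/12$ at temperature $T$.

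Kapustin and Spodyneiko \cite{ks} derived the vanishing of the energy current for systems that are infinite in one direction. They assume clustering and summable Kubo pairings along a path to infinite temperature, and they treat ground states as limits of thermal states. Kobayashi and Watanabe \cite{kw} bounded the current on a ring by a correlation function of two distant observables. With free boundary conditions the current vanishes identically \cite{kw}. This settles the cases in which the equilibrium state is unique, such as short-range chains at positive temperature \cite{araki}. When several phases coexist, however, it shows only that the current vanishes in one mixture of them. Two phases related by time reversal could still carry opposite currents. To our knowledge, the question has remained open for coexisting phases, and for general ground states even in one dimension.

Here we settle it for lattice systems with bounded interactions. We show that the square of the energy current of an arbitrary state is bounded by its excess free energy, with a constant independent of the temperature (Theorem~\ref{thm:ineq}). It follows that the mean current vanishes in all KMS states and all ground states on $\Z^d$, for interactions decaying like $|x|^{-\alpha}$ with $\alpha>d+1$ (Theorem~\ref{thm:main}). We then use Lieb-Robinson bounds \cite{lr,nos} to obtain sharper estimates on a ring (Theorem~\ref{thm:ring}). For ground states these give the same order as Bloch's bound for the charge, and at positive temperature they give exponential decay without any information on the correlation length. The particle systems in the continuum that are also discussed in \cite{ks} are not treated here.

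\subsection{The Set Up}
We give $\Z^d$ the maximum norm and write $D_X$ for the diameter of a finite set $X$. Each site carries a finite dimensional Hilbert space. The observables supported in $X$ form the algebra $\A_X$, and $\A$ is the quasi-local algebra. An interaction assigns a self-adjoint $\Phi(X)\in\A_X$ to each finite $X$. We require that
\begin{equation}\label{eq:norm}
\|\Phi\|_\alpha := \sup_{x,y}\,(1+|x-y|)^{\alpha}\sum_{X\ni x,y}\|\Phi(X)\|<\infty \quad\mbox{for some } \alpha>d+1 .
\end{equation}
Translation invariance is not assumed. By \cite[Theorem 2.2]{nos}, the dynamics generated by $H_\Lambda=\sum_{X\subset\Lambda}\Phi(X)$ converge to a strongly continuous group of automorphisms of $\A$. Its generator $\delta$ acts on $A\in\A_\Lambda$ by
\begin{equation}
\delta(A)=i[H_\Lambda+W_\Lambda,A],\qquad W_\Lambda:=\sum_{X\cap\Lambda\neq\emptyset,\ X\not\subset\Lambda}\Phi(X).
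\end{equation}

By an \emph{equilibrium state} at $\beta\in(0,\infty]$ we mean a $\beta$-KMS state if $\beta<\infty$, and a ground state if $\beta=\infty$. Such a state $\omega$ is stationary. For every local $A$ it satisfies the Roepstorff-Araki-Sewell inequality
\begin{equation}\label{eq:eeb}
-i\,\omega(A^*\delta(A))\;\geq\;\beta^{-1}\,\omega(A^*A)\log\frac{\omega(A^*A)}{\omega(AA^*)},
\end{equation}
where the right side is read as zero for $\beta=\infty$; see \cite[Theorem 5.3.15 and Definition 5.3.18]{br}.

As in \cite{kitaev,ks}, the energy at $x$ and the current from $x$ to $y$ are
\begin{equation}\label{eq:defh}
h_x:=\sum_{X\ni x}\frac{\Phi(X)}{|X|},\qquad J_{xy}:=i[h_x,h_y],
\end{equation}
so that $\delta(h_y)=\sum_xJ_{xy}$. All coordinate directions are treated alike, and we consider the first. The current density is
\begin{equation}
j_x:=\frac12\sum_y (y_1-x_1)\,J_{xy}.
\end{equation}

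To see that this sum converges, put $\gamma=\alpha-d-1$. A set $X\ni x$ contains a point $y$ with $|x-y|\geq D_X/2$, and so (\ref{eq:norm}) gives
\begin{equation}\label{eq:mu}
\mu(r):=\sup_x\sum_{X\ni x,\ D_X\geq r}(1+D_X)\,\|\Phi(X)\|\;\leq\; C\,(1+r)^{-\gamma}.
\end{equation}
Bound a sum over the sets $Y$ that meet $X$ by $\sum_{z\in X}\sum_{Y\ni z}$, and use $D_X+D_Y\leq(1+D_X)(1+D_Y)$. This yields
\begin{equation}\label{eq:pairs}
\sum_{X\ni x}\ \sum_{\substack{Y\cap X\neq\emptyset\\ D_X+D_Y\geq r}}\frac{D_X+D_Y}{|X|}\,\|\Phi(X)\|\,\|\Phi(Y)\|\;\leq\;2\mu(0)\mu(r/2),
\end{equation}
and in particular
\begin{equation}\label{eq:tail}
\sum_{y:\,|y-x|\geq r}|y-x|\,\|J_{xy}\|\;\leq\;4\mu(0)\mu(r/2).
\end{equation}
Thus the condition $\alpha>d+1$ makes $j_x$ a bounded observable.

\section{A Free Energy Bound and Absence of Currents}

\subsection{Current and Free Energy}
In this subsection $\Lambda$ may be any finite metric space with a real coordinate $x\mapsto x_1$ such that $|x_1-y_1|$ is at most the distance from $x$ to $y$. Let $c(X)=|X|^{-1}\sum_{x\in X}x_1$. The total current with free boundary conditions is
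\begin{equation}\label{eq:JLambda}
J_\Lambda:=i\Big[H_\Lambda,\sum_{X\subset\Lambda}c(X)\Phi(X)\Big]=\frac i2\sum_{X,Y\subset\Lambda}\big(c(Y)-c(X)\big)\,[\Phi(X),\Phi(Y)] .
\end{equation}
For a state $\rho$ on $\A_\Lambda$ with von Neumann entropy $S(\rho)$, the excess free energy is
\begin{equation}
\Delta_\beta(\rho):=\rho(H_\Lambda)-\beta^{-1}S(\rho)-\min_{\rho'}\big(\rho'(H_\Lambda)-\beta^{-1}S(\rho')\big).
\end{equation}
Finally, with $\mu$ defined as in (\ref{eq:mu}), we set
\begin{equation}
M_r:=\sup_x\sum_{X\ni x,\ D_X<r}|X|\,(1+D_X)^2\,\|\Phi(X)\|,\qquad M:=M_\infty .
\end{equation}

\begin{thm}\label{thm:ineq}
For every $\beta\in(0,\infty]$, every state $\rho$ on $\A_\Lambda$, and all $r,\lambda>0$,
\begin{equation}\label{eq:ineq1}
|\rho(J_\Lambda)|\;\leq\;\frac{\Delta_\beta(\rho)}{\lambda}+|\Lambda|\Big(4\mu(0)\mu(r)+2\lambda\,\mu(0)M_r^2+\tfrac43\,\lambda^2M_r^4\Big).
\end{equation}
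In particular,
\begin{equation}\label{eq:ineq2}
|\rho(J_\Lambda)|^2\;\leq\;25\,M^3\,|\Lambda|\,\Delta_\beta(\rho).
\end{equation}
\end{thm}

The idea is to add $\lambda J_\Lambda$ to the Hamiltonian. The perturbed system has an energy current of its own, which vanishes in its Gibbs state and differs from $J_\Lambda$ by $O(\lambda|\Lambda|)$. The free energy therefore changes only at second order in $\lambda$. This perturbation is the first order of the boost deformation studied in \cite{ngr}. Testing equilibrium states against derivatives of the free energy is a classical method \cite{israel}.

\begin{proof}
By a \emph{family} $\bfa$ we mean a finite list of self-adjoint operators $a_k\in\A_{S_k}$, with $S_k\subset\Lambda$, together with labels $c_k$ lying between the minimum and the maximum of $x_1$ on $S_k$. For two families put
\begin{equation}
H(\bfa):=\sum_ka_k,\qquad J(\bfa,\bfb):=\frac i2\sum_{k,l}(c_l-c_k)\,[a_k,b_l],\qquad
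\|\bfa\|:=\sup_z\sum_{k:\,z\in S_k}(1+D_{S_k})\|a_k\| ,
\end{equation}
where $c_l$ is the label of $b_l$. The form $J$ is symmetric, and
\begin{equation}\label{eq:comm}
J(\bfa,\bfa)=i\Big[H(\bfa),\sum_kc_ka_k\Big].
\end{equation}
A commutator $[a_k,b_l]$ vanishes unless the two supports share a point $z$, and then $|c_l-c_k|$ is at most the sum of their diameters. Summing over $z\in\Lambda$ gives
\begin{equation}\label{eq:bilinear}
\|J(\bfa,\bfb)\|\leq|\Lambda|\,\|\bfa\|\,\|\bfb\| .
\end{equation}

Let $\bfa$ consist of the terms $\Phi(X)$, $X\subset\Lambda$, with labels $c(X)$. Then $H(\bfa)=H_\Lambda$, $J(\bfa,\bfa)=J_\Lambda$, and $\|\bfa\|\leq\mu(0)$. Let $\bfb$ consist of the terms on the right side of (\ref{eq:JLambda}) with $X\cap Y\neq\emptyset$ and $D_X,D_Y<r$. We give such a term the support $X\cup Y$ and the label $c(X)$. Its norm is at most $(D_X+D_Y)\|\Phi(X)\|\|\Phi(Y)\|$, and its diameter is at most $D_X+D_Y$. Since a point of $X\cup Y$ lies in $X$ or in $Y$,
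\begin{equation}
\|\bfb\|\leq2\sup_z\sum_{\substack{X\ni z\\ D_X<r}}\ \sum_{z'\in X}\ \sum_{\substack{Y\ni z'\\ D_Y<r}}(1+D_X)^2(1+D_Y)^2\|\Phi(X)\|\|\Phi(Y)\|\leq2M_r^2 .
\end{equation}
Put $V=H(\bfb)$. Each term of $J_\Lambda-V$ involves a set of diameter at least $r$. By (\ref{eq:bilinear}),
\begin{equation}
\eta:=\|J_\Lambda-V\|\leq2|\Lambda|\,\mu(0)\mu(r).
\end{equation}

Suppose that $\beta<\infty$. For $s\in\R$, let $\rho_s$ be the Gibbs state of $H_\Lambda+sV$, and let
\begin{equation}
f(s):=-\beta^{-1}\log\Tr e^{-\beta(H_\Lambda+sV)},\qquad\mbox{so that}\quad f'(s)=\rho_s(V).
\end{equation}
Apply (\ref{eq:comm}) to the union of the families $\bfa$ and $s\bfb$. It shows that
\[
J_\Lambda+2sJ(\bfa,\bfb)+s^2J(\bfb,\bfb)
\]
is a commutator with $H_\Lambda+sV$. This operator therefore has expectation zero in $\rho_s$, and
\begin{equation}\label{eq:fprime}
|f'(s)|\leq\eta+2|s|\,\|J(\bfa,\bfb)\|+s^2\|J(\bfb,\bfb)\| .
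\end{equation}
On the other hand, the Gibbs variational principle gives
\[
f(\pm\lambda)\leq f(0)+\Delta_\beta(\rho)\pm\lambda\rho(V).
\]
Choosing the sign and integrating (\ref{eq:fprime}), we obtain
\begin{equation}
\lambda|\rho(V)|\leq\Delta_\beta(\rho)+\lambda\eta+\lambda^2\|J(\bfa,\bfb)\|+\tfrac13\lambda^3\|J(\bfb,\bfb)\| .
\end{equation}
With $|\rho(J_\Lambda)|\leq|\rho(V)|+\eta$ and (\ref{eq:bilinear}), this is (\ref{eq:ineq1}). The case $\beta=\infty$ follows because $\Delta_\beta(\rho)\to\Delta_\infty(\rho)$ as $\beta\to\infty$.

For (\ref{eq:ineq2}) we may assume $0<M<\infty$. Let $r\to\infty$, note that $\mu(0)\leq M$, and put $\xi=(\Delta_\beta(\rho)/(M|\Lambda|))^{1/2}$. If $0<\xi\leq1$, the choice $\lambda=\xi/M$ gives $|\rho(J_\Lambda)|\leq5M^2|\Lambda|\xi$, which is the claim. If $\xi>1$, the same bound follows from $\|J_\Lambda\|\leq M^2|\Lambda|$. If $\xi=0$, let $\lambda\to0$.
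\end{proof}

\subsection{Absence of Energy Currents}
We now return to the infinite lattice.

\begin{thm}[Bloch Theorem for the Energy]\label{thm:main}
Let $\Phi$ satisfy (\ref{eq:norm}). There are constants $C$ and $\theta>0$, depending only on $d$, $\alpha$, and $\|\Phi\|_\alpha$, such that
\begin{equation}\label{eq:main}
\Big|\frac1{|\Lambda|}\sum_{x\in\Lambda}\omega(j_x)\Big|\;\leq\;C\,L^{-\theta}
\end{equation}
for every $\beta\in(0,\infty]$, every equilibrium state $\omega$ at $\beta$, and every cube $\Lambda\subset\Z^d$ of side $L$. If $M<\infty$, one may take $\theta=1/2$, with $C$ depending also on $M$. If $\Phi$ and $\omega$ are translation invariant, then $\omega(j_x)=0$.
\end{thm}

The equilibrium property enters through the following form of local thermodynamic stability. It is standard \cite{arakisewell,br}, and we include the short proof.

\begin{lem}\label{lem:lts}
Let $\omega$ be an equilibrium state at $\beta\in(0,\infty]$, and let $\omega_\Lambda$ be its restriction to $\A_\Lambda$. Then $\Delta_\beta(\omega_\Lambda)\leq2\|W_\Lambda\|$.
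\end{lem}

\begin{proof}
Let $\rho=\sum_kq_k|\varphi_k\rangle\langle\varphi_k|$ be a spectral decomposition of a minimizer of the free energy in $\Lambda$. Let $\omega_\Lambda=\sum_lp_l|\psi_l\rangle\langle\psi_l|$, with $\{\psi_l\}$ an orthonormal basis. Put $A_{kl}=\sqrt{q_k}\,|\varphi_k\rangle\langle\psi_l|$. The map $E(O)=\sum_{k,l}A_{kl}^*OA_{kl}$ is unital and completely positive, and $E(H_\Lambda)=\rho(H_\Lambda)1$. Hence
\begin{equation}
-i\sum_{k,l}\omega\big(A_{kl}^*\delta(A_{kl})\big)=\rho(H_\Lambda)-\omega(H_\Lambda)+\omega\big(E(W_\Lambda)-W_\Lambda\big)\leq\rho(H_\Lambda)-\omega(H_\Lambda)+2\|W_\Lambda\| .
\end{equation}
For $\beta=\infty$ the left side is nonnegative, and we are done. For $\beta<\infty$, put $r_k=\langle\varphi_k,\omega_\Lambda\varphi_k\rangle$. Then $\omega(A_{kl}^*A_{kl})=q_kp_l$ and $\omega(A_{kl}A_{kl}^*)=q_kr_k$. By (\ref{eq:eeb}), $\beta$ times the left side is at least
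\begin{equation}
\sum_{k,l}q_kp_l\log\frac{p_l}{r_k}=-S(\omega_\Lambda)-\sum_kq_k\log r_k\geq S(\rho)-S(\omega_\Lambda).
\end{equation}
The last step is the positivity of the relative entropy of the probability vectors $(q_k)$ and $(r_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k_x$ be the distance from $x\in\Lambda$ to $\Lambda^c$. Each value of $k_x$ is taken at most $2dL^{d-1}$ times. By Lemma~\ref{lem:lts} and (\ref{eq:mu}),
\begin{equation}\label{eq:surface}
\Delta_\beta(\omega_\Lambda)\leq2\sum_{x\in\Lambda}\frac{\mu(k_x)}{1+k_x}\leq CL^{d-1}.
\end{equation}
Next, expand
\begin{equation}
\sum_{x\in\Lambda}j_x=\frac i2\sum_{x\in\Lambda}\sum_{X\ni x}\sum_Y\frac{c(Y)-x_1}{|X|}\,[\Phi(X),\Phi(Y)] .
\end{equation}
The terms with $X,Y\subset\Lambda$ add up to $J_\Lambda$. Every other nonzero term has $D_X+D_Y\geq k_x$. By (\ref{eq:pairs}),
\begin{equation}\label{eq:boundary}
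\Big\|\sum_{x\in\Lambda}j_x-J_\Lambda\Big\|\leq2\mu(0)\sum_{x\in\Lambda}\mu(k_x/2)\leq CL^{d-\min(\gamma,1/2)} .
\end{equation}

For an integer $r$, a set with $D_X<r$ has $|X|\leq r^d$, and so $M_r\leq r^{d+1}\mu(0)$. Apply (\ref{eq:ineq1}) to $\omega_\Lambda$ with $\lambda=L^{-1/2}$ and $r=\lceil L^{1/(8d+8)}\rceil$. Using (\ref{eq:surface}), we find
\begin{equation}
|\omega(J_\Lambda)|\leq CL^d\big(L^{-1/2}+L^{-\gamma/(8d+8)}+L^{-1/4}\big).
\end{equation}
Together with (\ref{eq:boundary}), this proves (\ref{eq:main}) with $\theta=\min\{1/4,\gamma/(8d+8)\}$.

If $M<\infty$, then $\mu(r)\leq M/(1+r)$, so (\ref{eq:boundary}) holds with $\gamma=1$. In this case (\ref{eq:ineq2}) and (\ref{eq:surface}) give $|\omega(J_\Lambda)|\leq CL^{d-1/2}$. The last claim follows by letting $L\to\infty$.
\end{proof}

In one dimension no averaging is needed. The next statement includes strips and wires of finite cross section, since a cross section may be regarded as one site. It is the lattice result of \cite{ks} with the hypotheses on the state removed.

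\begin{cor}\label{cor:chain}
Let $d=1$, let $\Phi$ satisfy (\ref{eq:norm}), and put $I_a=\sum_{x\leq a<y}J_{xy}$. Then $\omega(I_a)=0$ for every $a\in\Z$ and every equilibrium state $\omega$ at any $\beta\in(0,\infty]$.
\end{cor}

\begin{proof}
The series converges by (\ref{eq:tail}) and (\ref{eq:mu}). Since $\delta(h_a)=I_{a-1}-I_a$, the number $\omega(I_a)$ does not depend on $a$.

Take $\Lambda=\{1,\dots,L\}$ and $x<y$. The coefficients of $J_{xy}$ in $\sum_{a\in\Lambda}I_a$ and in $\sum_{z\in\Lambda}j_z$ agree, except in two cases. If exactly one of $x,y$ lies in $\Lambda$, they differ by at most $y-x$. If $x\leq0$ and $y>L$, they differ by $L$. By (\ref{eq:tail}), the norm of the difference of the two sums is thus at most
\begin{equation}
4\mu(0)\Big(\sum_{z\in\Lambda}\mu(k_z/2)+L\sum_{k>L}\frac{\mu(k/2)}k\Big)=o(L).
\end{equation}
Divide by $L$ and use Theorem~\ref{thm:main}.
\end{proof}

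The proofs in this section use only (\ref{eq:eeb}), the fact that $\A_\Lambda$ is a full matrix algebra, and the fact that $\Phi(X)$ commutes with observables supported outside $X$. They therefore apply unchanged to lattice fermions with even interactions, whose dynamics is constructed in \cite{nsy}. A chemical potential is to be included in $\Phi$, and $j_x$ is then the heat current.

\section{Persistent Currents on a Ring}
On a finite ring a small current can persist in equilibrium. In this section we estimate its size for interactions of finite range.

\subsection{The Main Result}
Let $\Lambda=(\Z/L\Z)\times\Gamma$ with the maximum metric. Here $\Gamma$ is a box of $N$ sites in $\Z^{d-1}$, with free or periodic boundary conditions. We assume that $\|\Phi(X)\|\leq1$, that $\Phi(X)=0$ when $D_X>R$, and that $L\geq20R$ with $R\geq1$ an integer. The dimension of each single-site Hilbert space is at most $q$. In the rest of the paper, $C$, $c$, and $v$ denote positive constants that depend only on $d$, $R$, and $q$.

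Write $H=H_\Lambda$, let $E_0$ be its lowest eigenvalue, and let $\rho_\beta$ be its Gibbs state. With $J_{xy}$ as in (\ref{eq:defh}), the current through the cross section between $a$ and $a+1$ is
\begin{equation}
I_a:=\sum_{x:\ a-2R<x_1\leq a}\ \ \sum_{y:\ a<y_1\leq a+2R}J_{xy}.
\end{equation}
It is a sum of at most $CN$ nonzero terms, each of norm and diameter at most $C$. We have $i[H,\sum_{x_1=a}h_x]=I_{a-1}-I_a$. Hence, if the density matrix $\rho$ commutes with $H$, the number $\I(\rho):=\rho(I_a)$ is independent of $a$.

\begin{thm}\label{thm:ring}
Under these assumptions, the following bounds hold.

\noindent i) For every $\beta\in(0,\infty)$,
\begin{equation}\label{eq:ring1}
|\I(\rho_\beta)|\leq\frac{CN}{\sqrt L}.
\end{equation}
ii) For every state $\rho$ that commutes with $H$,
\begin{equation}\label{eq:ring2}
|\I(\rho)|\leq\frac CL\,\big(\rho(H)-E_0+N\big).
\end{equation}
In particular, $|\I(\rho)|\leq CN/L$ for every ground state.

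\noindent iii) For every $\beta\in(0,\infty)$,
\begin{equation}\label{eq:ring3}
|\I(\rho_\beta)|\leq CN\exp\Big(C\beta N-\frac{cL}{1+\beta}\Big).
\end{equation}
\end{thm}

The bound $CN/L$ in ii) is the one known for the charge current \cite{watanabe,bachmannfraas}. The decay length in iii) is at most of order $1+\beta$, however long the correlation length may be. For $d=2$, part iii) gives an exponentially small total current on all tori whose aspect ratio $L/N$ exceeds a constant times $\beta(1+\beta)$, whatever the phase of the system. Bloch's argument for the charge gives only $O(1)$ on a torus of fixed aspect ratio.

When $\beta$ is fixed and $N$ is much larger than $L$, the only bound we have that decays in $L$ is (\ref{eq:ring1}). We do not know whether it is optimal in that regime.

All three parts are proved by comparing the ring with an open cylinder.

\subsubsection{Cutting the Ring:}
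Represent $\Z/L\Z$ by $\{1,\dots,L\}$. Call $X$ \emph{crossing} if it contains both a site with $x_1\leq R$ and a site with $x_1>L-R$. Let $W$ be the sum of the crossing terms $\Phi(X)$, and put $H'=H-W$. Expanding each crossing term in matrix units gives
\begin{equation}\label{eq:W}
W=\sum_\nu A_\nu B_\nu,\qquad w:=\sum_\nu\|A_\nu\|\,\|B_\nu\|\leq CN .
\end{equation}
Here $A_\nu$ is supported in $\{x_1\leq R\}$, $B_\nu$ is supported in $\{x_1>L-R\}$, and each acts on at most $C$ sites.

Primes will indicate objects built from $H'$, such as $h'_x$, $I'_a$, and the dynamics $\tau'_t$ with generator $\delta'=i[H',\cdot\,]$. We have $I'_a=I_a$ for $3R\leq a\leq L-3R$. Put $m=\lfloor L/2\rfloor$ and
\begin{equation}\label{eq:halves}
H'_-:=\sum_{x_1\leq m}h'_x,\qquad H'_+:=H'-H'_-,\qquad\mbox{so that}\quad\delta'(H'_-)=-I_m .
\end{equation}

The Hamiltonian $H'$ has range $R$ for the metric $d'$ of the open cylinder $\{1,\dots,L\}\times\Gamma$. We use the Lieb-Robinson bound of \cite[Theorem 2.1]{nos}, with the decay function $e^{-r}(1+r)^{-d-1}$. For $A\in\A_X$ and $B\in\A_Y$ it gives
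\begin{equation}\label{eq:lr}
\|[\tau'_t(A),B]\|\leq C\,|X|\,|Y|\,\|A\|\,\|B\|\,e^{v|t|-d'(X,Y)} .
\end{equation}
The constants are uniform in $L$ and $\Gamma$, because a ball of radius $r$ has at most $(2r+1)^d$ points.

\begin{lem}\label{lem:cut}
Let $\tau_t$ be the dynamics generated by $H$. For all $t\in\R$,
\begin{equation}\label{eq:cut1}
\|\tau_t(I_m)-\tau'_t(I_m)\|\leq CN\,e^{v|t|-L/8},
\end{equation}
and
\begin{equation}\label{eq:cut2}
\epsilon(t):=\max_{\nu,\nu'}\frac{\|[\tau'_t(A_\nu),B_{\nu'}]\|}{\|A_\nu\|\,\|B_{\nu'}\|}\leq\min\big\{2,\ Ct^2e^{v|t|-L}\big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $A\in\A_X$ be one of the local terms of $I_m$. The comparison estimate of \cite[Lemma 3.3]{nos}, which is a form of Duhamel's formula, gives
\[
\|\tau_t(A)-\tau'_t(A)\|\leq\Big|\int_0^t\|[W,\tau'_s(A)]\|\,ds\Big| .
\]
Every crossing set $Y$ with $\Phi(Y)\neq0$ satisfies $d'(X,Y)\geq L/4$. Summing over these sets,
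\begin{equation}
\sum_Ye^{-d'(X,Y)}\leq e^{-L/8}\sum_Ye^{-d'(X,Y)/2}\leq Ce^{-L/8}.
\end{equation}
Now (\ref{eq:cut1}) follows from (\ref{eq:lr}) by summing over the terms of $I_m$.

The function $t\mapsto[\tau'_t(A_\nu),B_{\nu'}]$ and its first derivative vanish at $t=0$. Its second derivative is $[\tau'_t(\delta'\delta'A_\nu),B_{\nu'}]$. The operator $\delta'\delta'A_\nu$ has norm at most $C\|A_\nu\|$, and it acts on at most $C$ sites, all with $x_1\leq3R$. Taylor's formula and (\ref{eq:lr}) give (\ref{eq:cut2}).
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:ring}, i) and ii):}
The state $\rho_\beta$ minimizes the free energy of $H$. Its excess free energy with respect to $H'$ is therefore at most $2\|W\|\leq CN$. The operator (\ref{eq:JLambda}) for the open cylinder is $J'=\sum_{a=1}^{L-1}I'_a$, and so
\[
|\rho_\beta(J')-L\,\I(\rho_\beta)|\leq CN .
\]
By (\ref{eq:ineq2}), $|\rho_\beta(J')|\leq C(LN\cdot N)^{1/2}$. This proves i).

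For ii), we let $\rho$ evolve under $H'$. The current in the middle of the cylinder persists for a time of order $L$, and it drains one of the two halves, whose energy is bounded below.

Let $K_-$ and $K_+$ be the sums of the terms of $H'$ supported in $\{x_1\leq m\}$ and in $\{x_1>m\}$. Let $E_\pm$ be their lowest eigenvalues. Since $\|H'_\pm-K_\pm\|\leq CN$ and $\|H-K_--K_+\|\leq CN$, we have
\begin{equation}
H'_\pm\geq E_\pm-CN,\qquad E_0\leq E_-+E_++CN .
\end{equation}
It follows that
\[
\rho(H'_-)=\rho(H')-\rho(H'_+)\leq\rho(H)-E_0+E_-+CN .
\]
By (\ref{eq:halves}), for all real $t$,
\begin{equation}
\int_0^t\rho(\tau'_s(I_m))\,ds=\rho(H'_-)-\rho(\tau'_t(H'_-))\leq\rho(H)-E_0+CN .
\end{equation}
Since $\rho(\tau_s(I_m))=\I(\rho)$, the bound (\ref{eq:cut1}) shows that the left side differs from $t\,\I(\rho)$ by at most $CNe^{v|t|-L/8}$. Take $|t|=L/(8v)$, with the sign of $\I(\rho)$. This proves ii). \qed

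\subsubsection{Proof of Theorem~\ref{thm:ring}, iii):}
We twist the boundary condition by a time translation, as proposed in \cite{ngr}. For complex values of the twist, each term in the expansion of the partition function is periodic, and it is holomorphic up to jumps that are controlled by (\ref{eq:cut2}). Such a function is almost constant. Periodicity in imaginary time was combined with Lieb-Robinson bounds in \cite{hastings} to prove decay of fermionic correlations; see \cite{kuwaharasaito,nishikawa} for related arguments.

The operator $B_\nu$ commutes with $H'_-$, and $A_\nu$ commutes with $H'_+$. By (\ref{eq:halves}),
\[
i[H,H'_-]=-I_m-\sum_\nu\delta'(A_\nu)B_\nu .
\]
The left side has expectation zero in $\rho_\beta$. Hence, if we put
\begin{equation}
Z(s):=\Tr\exp\Big(-\beta H'-\beta\sum_\nu\tau'_s(A_\nu)B_\nu\Big),
\end{equation}
then $Z(0)=\Tr e^{-\beta H}$ and
\begin{equation}\label{eq:Zdot}
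\frac{dZ}{ds}(0)=-\beta Z(0)\sum_\nu\rho_\beta\big(\delta'(A_\nu)B_\nu\big)=\beta Z(0)\,\I(\rho_\beta).
\end{equation}

Consider operators $O_1,\dots,O_p$ placed at distinct points of the circle $\R/\beta\Z$, and numbered in cyclic order. Let $t_k$ be the length of the arc from $O_k$ to the next operator. We call
\begin{equation}\label{eq:corr}
\Tr\big(e^{-t_pH'}O_p\cdots e^{-t_1H'}O_1\big)
\end{equation}
the correlation of this configuration. By cyclicity of the trace, it does not depend on where the numbering starts. By H\"older's inequality, its modulus is at most $Z_0\prod_k\|O_k\|$, where $Z_0:=\Tr e^{-\beta H'}$.

Fix $n\geq1$, indices $\nu_1,\dots,\nu_n$, and distinct points $u_1,\dots,u_n$ of the circle. For $\zeta=\sigma+is$, let $g(\zeta)$ be the correlation of the configuration with $B_{\nu_k}$ at $u_k$ and $\tau'_s(A_{\nu_k})$ at $u_k+\sigma$, for $k=1,\dots,n$. This is defined unless $\sigma\equiv u_l-u_k$ modulo $\beta$ for some pair $(k,l)$. The function $g$ has period $\beta$, and
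\[
|g|\leq Z_0P,\qquad P:=\prod_k\|A_{\nu_k}\|\,\|B_{\nu_k}\| .
\]
In a strip between two consecutive exceptional values of $\sigma$, the cyclic order is fixed. There the factor between an operator $A$ and an adjacent operator $B$ has the form $e^{-(t\pm\zeta)H'}$ with $t$ constant, and the other factors do not depend on $\zeta$. In each such strip, $g$ is thus the restriction of an entire function.

At an exceptional value of $\sigma$, one or more operators $\tau'_s(A_{\nu_k})$ pass an operator $B_{\nu_l}$. Interchange these pairs one at a time. Each interchange changes $g$ by a correlation that contains $[\tau'_s(A_{\nu_k}),B_{\nu_l}]$, and hence by at most $Z_0P\,\epsilon(s)$. Each of the $n^2$ pairs $(k,l)$ occurs once per period. The moduli of the jumps therefore add up to at most $n^2Z_0P\,\epsilon(s)$, and $\epsilon(s)=O(s^2)$. Let $g_1$ be the entire function that agrees with $g$ for small $\sigma>0$. Lemma~\ref{lem:jump} gives
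\begin{equation}\label{eq:gprime}
|g_1'(0)|\leq n^2Z_0P\,\kappa,\qquad\kappa:=\frac\pi{2\beta^2}\int_\R\frac{\epsilon(s)}{\sinh^2(\pi s/\beta)}\,ds .
\end{equation}

The value $g_1(is)$ is the correlation with the products $\tau'_s(A_{\nu_k})B_{\nu_k}$ placed at the points $u_k$. The Dyson expansion of $Z(s)$ therefore reads
\begin{equation}
Z(s)=Z_0+\sum_{n\geq1}\frac{(-1)^n}{n!}\sum_{\nu_1,\dots,\nu_n}\int_{[0,\beta)^n}g_1(is)\,du_1\cdots du_n .
\end{equation}
All operators are matrices, so the series may be differentiated term by term. From (\ref{eq:Zdot}), (\ref{eq:gprime}), and (\ref{eq:W}),
\begin{equation}
\beta Z(0)\,|\I(\rho_\beta)|\leq Z_0\,\kappa\sum_{n\geq1}\frac{n^2(\beta w)^n}{n!}=Z_0\,\kappa\,\beta w(1+\beta w)e^{\beta w}.
\end{equation}
Since $Z_0\leq e^{\beta w}Z(0)$, we conclude that
\begin{equation}\label{eq:almost}
|\I(\rho_\beta)|\leq w\,e^{3\beta w}\,\kappa .
\end{equation}

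It remains to estimate $\kappa$. Put $t_0=L/(2v)$. For $|s|\leq t_0$, use the second bound in (\ref{eq:cut2}) and $|\sinh y|\geq|y|$. For $|s|>t_0$, use $\epsilon(s)\leq2$. This gives
\begin{equation}
\kappa\leq CLe^{-L/2}+\frac{4/\beta}{e^{2\pi t_0/\beta}-1}\leq CLe^{-L/2}+\frac2{\pi t_0}\,e^{-\pi t_0/\beta}\leq Ce^{-cL/(1+\beta)},
\end{equation}
where we used $y/(e^y-1)\leq e^{-y/2}$. Inserting this and $w\leq CN$ into (\ref{eq:almost}) proves (\ref{eq:ring3}). \qed

\begin{appendix}
\section{}

This appendix contains the form of Cauchy's formula used above. It bounds the derivative of a periodic, piecewise holomorphic function in terms of its jumps.

\begin{lem}\label{lem:jump}
Let $0=\sigma_1<\dots<\sigma_p<\sigma_{p+1}=\beta$. For $1\leq l\leq p$, let $g_l$ be an entire function that is bounded on the strip $\sigma_l\leq{\rm Re}\,\zeta\leq\sigma_{l+1}$. Put $g_0(\zeta)=g_p(\zeta+\beta)$ and
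\[
b_l(s)=g_l(\sigma_l+is)-g_{l-1}(\sigma_l+is).
\]
If $b_1(s)=O(s^2)$ as $s\to0$, then
\begin{equation}\label{eq:jump}
|g_1'(0)|\leq\frac\pi{2\beta^2}\sum_{l=1}^p\int_\R\frac{|b_l(s)|}{\sinh^2(\pi s/\beta)}\,ds .
\end{equation}
\end{lem}

\begin{proof}
The kernel $K(\zeta)=(\pi/\beta)^2\sin^{-2}(\pi\zeta/\beta)$ has period $\beta$. It is holomorphic away from $\beta\Z$, and $K(\zeta)=\zeta^{-2}+O(1)$ near $0$. Moreover,
\begin{equation}\label{eq:kernel}
|K(\sigma+is)|\leq(\pi/\beta)^2\sinh^{-2}(\pi s/\beta).
\end{equation}
Remove discs of small radius $\eta$ about $0$ and $\beta$ from the strips. Apply Cauchy's theorem to $g_lK$ on the $l$-th strip, and add the results. By (\ref{eq:kernel}), there is no contribution from infinity. The vertical lines combine into integrals of $b_l(s)K(\sigma_l+is)$.

The two half circles, after one of them is translated by $-\beta$, form a full circle about $0$. The hypothesis on $b_1$ means that $g_0$ and $g_1$ have the same value and the same derivative at $0$. On the whole circle the integrand is therefore
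\[
g_1(0)\zeta^{-2}+g_1'(0)\zeta^{-1}+O(1),
\]
and its integral has modulus $2\pi|g_1'(0)|+O(\eta)$. Bounding the line integrals by (\ref{eq:kernel}) and letting $\eta\to0$ gives (\ref{eq:jump}).
\end{proof}
\end{appendix}

\begin{thebibliography}{99}

\bibitem{araki} H. Araki, On uniqueness of KMS states of one-dimensional quantum lattice systems, \emph{Commun. Math. Phys.} \textbf{44} (1975), 1--7.

\bibitem{arakisewell} H. Araki and G. L. Sewell, KMS conditions and local thermodynamical stability of quantum lattice systems, \emph{Commun. Math. Phys.} \textbf{52} (1977), 103--109.

\bibitem{bachmannfraas} S. Bachmann and M. Fraas, On the absence of stationary currents, \emph{Rev. Math. Phys.} \textbf{33} (2021), 2060011; arXiv:2001.05093.

\bibitem{bohm} D. Bohm, Note on a theorem of Bloch concerning possible causes of superconductivity, \emph{Phys. Rev.} \textbf{75} (1949), 502--504.

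\bibitem{br} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{hastings} M. B. Hastings, Decay of correlations in Fermi systems at nonzero temperature, \emph{Phys. Rev. Lett.} \textbf{93} (2004), 126402.

\bibitem{israel} R. B. Israel, \emph{Convexity in the Theory of Lattice Gases}, Princeton University Press, 1979.

\bibitem{ks} A. Kapustin and L. Spodyneiko, Absence of energy currents in an equilibrium state and chiral anomalies, \emph{Phys. Rev. Lett.} \textbf{123} (2019), 060601; arXiv:1904.05491.

\bibitem{kitaev} A. Kitaev, Anyons in an exactly solved model and beyond, \emph{Ann. Phys.} \textbf{321} (2006), 2--111.

\bibitem{kw} H. Kobayashi and H. Watanabe, Vanishing and nonvanishing persistent currents of various conserved quantities, \emph{Phys. Rev. Lett.} \textbf{129} (2022), 176601; arXiv:2112.02216.

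\bibitem{kuwaharasaito} T. Kuwahara and K. Saito, Exponential clustering of bipartite quantum entanglement at arbitrary temperatures, \emph{Phys. Rev. X} \textbf{12} (2022), 021022.

\bibitem{lr} E. H. Lieb and D. W. Robinson, The finite group velocity of quantum spin systems, \emph{Commun. Math. Phys.} \textbf{28} (1972), 251--257.

\bibitem{nos} B. Nachtergaele, Y. Ogata, and R. Sims, Propagation of correlations in quantum lattice systems, \emph{J. Stat. Phys.} \textbf{124} (2006), 1--13.

\bibitem{nsy} B. Nachtergaele, R. Sims, and A. Young, Lieb-Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems, \emph{Contemp. Math.} \textbf{717} (2018), 93--115.

\bibitem{ngr} R. Nakai, T. Guo, and S. Ryu, Energy-twisted boundary condition and response in one-dimensional quantum many-body systems, \emph{Phys. Rev. B} \textbf{106} (2022), 155128; arXiv:2206.00641.

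\bibitem{nishikawa} H. Nishikawa and T. Kuwahara, Quantum thermal states are globally Markov at any temperature, arXiv:2612.29166.

\bibitem{tadakoma} Y. Tada and T. Koma, Two no-go theorems on superconductivity, \emph{J. Stat. Phys.} \textbf{165} (2016), 455--470; arXiv:1605.06586.

\bibitem{watanabe} H. Watanabe, A proof of the Bloch theorem for lattice models, \emph{J. Stat. Phys.} \textbf{177} (2019), 717--726; arXiv:1904.02700.

\end{thebibliography}

\end{document}
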